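\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{braket}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Diamond Magnetometry beyond the Nitrogen Limit: Exact Cancellation of P1 Dephasing and Optimal Dipolar Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The DC sensitivity of nitrogen-vacancy (NV) ensembles is limited by dephasing rates proportional to the nitrogen concentration.
Zhang \emph{et al.} resolved these rates source by source and found that bath driving at 10 G leaves a quarter of the P1-center contribution.
We show theoretically that the rates can be made to vanish in $^{15}$N diamond at zero bias field.
Under a single off-resonant radio-frequency tone, time-reversal symmetry cancels the double-quantum phase produced by independent P1 centers to all orders in the dipolar coupling.
The resulting coherence stays above an explicit constant for arbitrarily long times.
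At one amplitude the same tone also removes the leading shift from transverse strain and electric fields.
With four added pulses per cycle, we prove that the fully interacting NV--P1 system has no dephasing rate linear in concentration.
The field response is then $2/\sqrt3$ in units of the electron gyromagnetic ratio, twice that of conventional WAHUHA decoupling.
We prove that no global control that protects Ramsey states from the averaged dipolar interaction has a larger response.
\end{abstract}

\maketitle

\section{Introduction}
An NV ensemble magnetometer gains signal from a high defect density and loses it through a short dephasing time $T_2^*$.
When the dephasing rate is proportional to the density, the two effects cancel and the sensitivity per volume reaches a floor \cite{Barry20}.
Zhang \emph{et al.} \cite{Zhang} mapped this floor in eleven diamonds by separating the contributions of strain, electric fields, $^{13}$C nuclei, P1 centers and NV--NV interactions.
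To lower it, they recommended double-quantum (DQ) sensing, bath driving, and dipolar decoupling of the WAHUHA type \cite{WAHUHA}.

The last two remedies each have a cost.
Resonant bath driving \cite{deLange,Bauch} is incomplete when the hyperfine interaction mixes the P1 levels.
For $^{14}$N, Ref.~\cite{Zhang} obtains suppression factors of 4, 11 and 32 at about 10, 30 and 100 G, so a rate linear in density remains.
Recent studies refine such driving and its low-field description \cite{Garcia,Shinei}.
It is also used in the 460 fT$\,$s$^{1/2}$ magnetometer of Barry \emph{et al.} \cite{Barry24}, which operates with $^{15}$N at 2.23 G.

Dipolar decoupling reduces the response $\mu$, defined by the phase $\mu\gamma bt$ acquired in an axial field $b$.
WAHUHA on a single NV transition gives $\mu=1/\sqrt3$ \cite{Bala}.
Three-level sequences do better \cite{CYL,OKeeffe,Zhou}, and the recent zero-field sequence ZENITH reaches 0.789 \cite{Verdu}.
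Dressed states in a transverse field of 362 G reach 1.15 in AC sensing \cite{Gao}.
The design of optimal sequences was left open in Ref.~\cite{Zhou}.

In this work we remove the first cost and determine the minimum of the second.
The mechanism is a driven form of Van Vleck quenching, by which a nondegenerate state of a time-reversal-invariant system has no magnetic moment.
Its static form gives the zero-field clock states of $^{171}$Yb:Y$_2$SiO$_5$ \cite{Ortu} and two of the four levels of a $^{15}$N P1 center \cite{Kong}.
The other two P1 levels form a magnetic doublet, which we split without breaking the symmetry.
We also use two established tools: the modulation of a coupling by Bessel factors \cite{Grossmann,Dmitriev}, and the averaging of an Ising interaction to Heisenberg form \cite{WAHUHA,Choi}.
To our knowledge, the exact cancellation of the bath, the many-body estimate and the upper bound on $\mu$ are new.
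All results are analytical; we report no experiment or simulation.

\section{Protocol}
\subsection{Overview of the model}
We set $\hbar=1$ and use angular frequencies.
All nitrogen is $^{15}$N, and there is no bias field.
A signal $b$ and a tone are applied along the cubic axis $\hat e=[100]$,
\begin{equation}
\vec B(t)=(b+B_1\sin\omega t)\,\hat e,\qquad \omega=2A,\qquad T=2\pi/\omega ,
\label{eq:tone}
\end{equation}
where $A=2\pi\times3.033$ MHz is the axial NV hyperfine constant \cite{Lourette}.
Every NV and P1 axis can be oriented so that it receives the projection $B_\parallel=B/\sqrt3$.

The NV centers are prepared in the DQ subspace $\ket{\pm1}$, where $S_z=\sigma_z$.
Dropping terms suppressed by the zero-field splitting $D$ gives
\begin{align}
{\cal H}={}&\sum_i\left[(Am_i+\gamma B_\parallel)\sigma_z^i+\Pi_i\sigma^i_{\phi_i}\right]
+\sum_j\left[\vec S_j\cdot{\sf A}_j\cdot\vec I_j+\gamma\vec B\cdot\vec S_j\right]\nonumber\\
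&+\sum_{i,j}\sigma_z^i\,\vec h_{ij}\cdot\vec S_j+\sum_{i<i'}J_{ii'}\sigma_z^i\sigma_z^{i'}+{\cal H}_{\text{P1--P1}} .
\label{eq:H}
\end{align}
Here $i$ labels NV centers and $j$ labels P1 centers, and $m_i=\pm1/2$ is the host nuclear spin.
The coupling $\Pi_i$ collects transverse strain and electric fields, with $\sigma_\phi=\sigma_x\cos\phi+\sigma_y\sin\phi$.
For an NV axis $\hat n$,
\begin{equation}
\vec h=\frac{J_0}{r^3}\left[\hat n-3(\hat n\cdot\hat r)\hat r\right],\qquad
J_{ii'}=\vec h_{ii'}\cdot\hat n_{i'},\qquad J_0=2\pi\times52\ \text{MHz nm}^3 .
\end{equation}
No secular or rotating-wave approximation is made for the P1 centers.

As in Ref.~\cite{Zhang}, defect positions are Poisson distributed.
We express a density $n$ as the rate $\nu=4\pi J_0n/3$, which equals $2.41\times10^5\ \text{s}^{-1}$ at 1 ppm.

\subsection{Strain and electric fields}
Axial strain and electric fields couple to $S_z^2$ and have no effect in the DQ subspace.
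The transverse coupling is normally suppressed by a bias field.
Without one, it shifts the DQ frequency by the inhomogeneous amount $2\Pi^2/A$.
The tone removes this shift (Appendix~\ref{app:A}).

\medskip\noindent\textbf{Result 1.}
\emph{At $b=0$, the DQ frequency of an isolated NV center with $m=\pm1/2$ is}
\begin{equation}
\pm\left[A+\xi\,\frac{2\Pi^2}{A}\right]+O\!\left(\frac{\Pi^4}{A^3}\right),\qquad
\xi=\frac{\sin2\zeta}{2\zeta},\qquad \zeta=\frac{\gamma B_1}{\sqrt3A}.
\label{eq:elec}
\end{equation}

The second-order term vanishes for every center at $\zeta=\pi/2$, that is, for $B_1=2.94$ G at 6.07 MHz.
We call this the working amplitude.
An amplitude error of 1\% restores about 1\% of the undriven shift.

\subsection{The P1 spin bath}
We first treat one NV center with $b=\Pi=0$, coupled to unpolarized P1 centers that do not interact with one another.
This is the independent-defect model in which Ref.~\cite{Zhang} computes its P1 rates.

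Let $U$ be the one-period propagator of an isolated P1 center, with eigenvalues $\lambda_1,\dots,\lambda_4$.
Define the gap
\begin{equation}
\Delta=\frac1T\min_{\alpha\ne\beta}|\lambda_\alpha-\lambda_\beta| ,
\label{eq:gap}
\end{equation}
minimized over the sample if the drive is inhomogeneous.

\medskip\noindent\textbf{Result 2.}
\emph{Let the drive be any periodic field with $\vec B(-t)=-\vec B(t)$ and $\Delta>0$.
Then the ensemble-averaged DQ coherence is real and obeys}
\begin{equation}
e^{-\delta}\le L_{\rm P1}(NT)\le1\quad\text{for every integer }N,\qquad
\delta=\frac{6c\,\nu_{\rm P1}}{\Delta},
\label{eq:plateau}
\end{equation}
\emph{where $c=\int_0^1\sqrt{1+3x^2}\,dx\approx1.38$.
In particular, the P1 dephasing rate is exactly zero.}
\medskip

The two NV states apply opposite fields $\pm\vec h$ to a P1 center.
Time reversal exchanges these two situations, so their quasienergies coincide for every $\vec h$.
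When the levels are nondegenerate, the matching eigenstates nearly coincide as well, and no relative phase accumulates (Appendix~\ref{app:B}).
This requires no resonance condition and no particular amplitude.

The isotope enters through the gap.
A $^{15}$N P1 center has integer total spin, and Appendix~\ref{app:C} proves that the tone (\ref{eq:tone}) gives $\Delta>0$ for all amplitudes except isolated values.
At the working amplitude, second-order perturbation theory gives the estimate $\Delta\approx2\pi\times0.2$ MHz.
A $^{14}$N P1 center has half-integer total spin, so Kramers degeneracy forces $\Delta=0$ for every odd waveform.
The $^{15}$NV center also has half-integer total spin, and it keeps its magnetic moment.

\subsection{Interactions among all the defects}
Within the DQ subspace the NV--NV coupling is of Ising form.
We apply the four-pulse WAHUHA cycle to the DQ qubit, with six windows of length $2\pi/A=2T$.
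During these windows the toggled $\sigma_z$ equals $\sigma_z,\sigma_y,\sigma_x,\sigma_x,\sigma_y,\sigma_z$.
The hyperfine and tone phases are trivial at the end of each window, so both nuclear spin classes follow the same frames.

We assume instantaneous pulses that act identically on all NV centers and leave the P1 centers unchanged.
For a single NV orientation, two crossed microwave lines provide the required zero-field control \cite{Verdu}.

The averaged signal Hamiltonian is
\begin{equation}
\bar H_i=\frac{\gamma b_\parallel}{3}\left(\sigma^i_x+\sigma^i_y+\sigma^i_z\right),\qquad\text{so that}\qquad\mu=\frac2{\sqrt3}.
\label{eq:signal}
\end{equation}
Let $\Delta_c$ be defined as in Eq.~(\ref{eq:gap}), with $U^{12}$ and $12T$ in place of $U$ and $T$.
It too is positive except at isolated amplitudes.
The next result includes all NV--NV, NV--P1 and P1--P1 couplings in Eq.~(\ref{eq:H}), without a cluster or Magnus truncation (Appendix~\ref{app:D}).

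\medskip\noindent\textbf{Result 3.}
\emph{Take a sample of diameter $d$, with $\Pi_i=0$, $\nu=\nu_{\rm NV}+\nu_{\rm P1}$ and $\gamma|b|\le\nu$.
Suppose that}
\begin{equation}
\epsilon\equiv{\cal L}\sqrt{\nu/\Delta_c}\le1,\qquad {\cal L}=1+\max\{0,\ln(\Delta_cd^3/J_0)\}.
\end{equation}
\emph{Let $M=\sum_i\hat a\cdot\vec\sigma^i$ for any unit vector $\hat a$, and let $\langle M\rangle^{\rm ideal}_t$ be its value under Eq.~(\ref{eq:signal}) alone.
For any initial state, after any whole number of cycles,}
\begin{equation}
\frac{\mathbb E\left|\langle M\rangle_t-\langle M\rangle_t^{\rm ideal}\right|}{\mathbb E N_{\rm NV}}\le C\,\epsilon\,(1+\nu t).
\label{eq:many}
\end{equation}
\emph{Here $\mathbb E$ averages over defect configurations and $C$ is an absolute constant.}
\medskip

The residual rate $C\epsilon\nu$ scales as $n^{3/2}$.
No term linear in the nitrogen concentration survives.

One might hope to recover more of the bare DQ response $\mu=2$ with stronger control.
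Consider therefore any time-dependent single-center Hamiltonian, common to all centers.
It may contain static or rotating fields of any strength, three-level pulses, and couplings to local nuclear spins.
Let $\ket{0_L}$ and $\ket{1_L}$ be any two orthonormal states of a center and its nuclei.
We call the protocol \emph{dipolar immune} if the Ramsey states $(\ket{0_L}+e^{i\varphi}\ket{1_L})^{\otimes2}$ are eigenvectors of the time-averaged full dipolar Hamiltonian, for every pair geometry and at least three distinct phases $\varphi$.
This class contains complete decoupling, Heisenberg engineering and the dressed states of Ref.~\cite{Gao}.

\medskip\noindent\textbf{Result 4.}
\emph{Every dipolar-immune protocol for spin-1 centers has $\mu\le2/\sqrt3$.}
\medskip

The proof is in Appendix~\ref{app:E}.
Equation~(\ref{eq:signal}) attains the bound.
The value 1.15 found in Ref.~\cite{Gao} is therefore optimal as well.

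\section{Results and Discussions}
Table~\ref{tab} compares the protocol with earlier approaches.
Its response is twice that of the WAHUHA scheme recommended in Ref.~\cite{Zhang} and 1.46 times that of ZENITH.
It matches the dressed-state value without a large transverse field, and it cancels the P1 bath while remaining sensitive at DC.

\begin{table}[b]
\caption{Calculated response and static P1 dephasing. The first row is for $^{14}$N, with the rate in the single-quantum convention of Ref.~\cite{Zhang}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Method & $\mu$ & NV--NV decoupled & Linear P1 rate\\
\hline
DQ with bath driving at 10 G \cite{Zhang} & 2 & no & 20 kHz/ppm\\
WAHUHA on one transition \cite{Bala} & 0.577 & yes & needs bath driving\\
ZENITH \cite{Verdu} & 0.789 & yes & needs bath driving\\
Dressed states at 362 G \cite{Gao} & 1.15 & yes & echoed (AC sensing)\\
Tone alone & 2 & no & 0\\
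Tone and pulse cycle & 1.155 & yes & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The tone also gives a way to measure the dephasing budget.
Consider DQ Ramsey decay in the independent-defect model at $b=0$, neglecting cross terms between $\Pi$ and the dipolar couplings.
At multiples of $2\pi/A$ the signal factorizes as
\begin{equation}
L_\xi(t)=\chi(\xi t)\,L_{\rm P1}(t)\,e^{-(\Gamma_{\rm NV}+\Gamma_{\rm C})t},\qquad
\chi(t)=\mathbb E\cos(2\Pi^2t/A).
\label{eq:budget}
\end{equation}
With the tone off, $\xi=1$ and $L_{\rm P1}=e^{-\Gamma_{\rm P1}t}$.
Appendix~\ref{app:B} gives the DQ rates per ppm of each species,
\begin{equation}
\Gamma_{\rm P1}\approx1.3\times10^5\ \text{s}^{-1},\quad
\Gamma_{\rm NV}\approx5.2\times10^5\ \text{s}^{-1},\quad
\Gamma_{\rm C}\approx2.0\times10^2\ \text{s}^{-1},
\label{eq:rates}
\end{equation}
where all NV orientations and hyperfine lines are excited.

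Three amplitudes now separate the electric and P1 terms.
By Eq.~(\ref{eq:plateau}), the ratio $L_{1/2}(2t)/L_0(2t)$ equals $\chi(t)$ within a factor $e^{\pm\delta}$, with $\delta$ evaluated at the smaller of the two gaps.
This gives access to the transverse coupling in $^{15}$N samples, for which the zero-field ODMR method of Ref.~\cite{Zhang} does not apply.
Wherever $\chi(t)\neq0$, the ratio $L_1(t)/L_0(t)$ then gives $\Gamma_{\rm P1}$ with an error of at most $2\delta/t$ within the model.
No calibration factor for a selected bath resonance is needed.

As a numerical illustration, take the P1 concentration of 0.2 ppm in the example sample of Ref.~\cite{Zhang}.
The driven residual reported there corresponds to a DQ coherence of $e^{-4}\approx0.02$ at 0.5 ms.
For $^{15}$N with the estimated gap, Eq.~(\ref{eq:plateau}) gives $L_{\rm P1}\gtrsim0.7$ after any number of periods.
The time 0.5 ms is the limit that Eq.~(\ref{eq:rates}) sets for 10 ppm of $^{13}$C, the content of the CVD samples in that work.

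For photon-shot-noise-limited readout with negligible dead time, the sensitivity of a volume $V$ scales as $\eta\propto[\mu L(t)\sqrt{n_{\rm NV}Vt}\,]^{-1}$ \cite{Barry20}.
At a fixed ratio $n_{\rm NV}/n$, any dephasing rate linear in $n$ makes the optimal $\eta^2V$ a constant.
This is the floor discussed in the Introduction.
For small $\epsilon$, Eq.~(\ref{eq:many}) preserves the Ramsey fringes up to $t\sim1/(\epsilon\nu)$.
The nitrogen-limited value of $\eta^2V$ is then at most of order $\epsilon$ times that constant, and it tends to zero in the dilute limit.
The sensitivity is ultimately set by $^{13}$C, other paramagnetic defects and $T_1$.

These conclusions have several limits.
They require $^{15}$N and a shielded environment, as in the device of Ref.~\cite{Barry24}.
Defects with half-integer total spin are not protected by the symmetry.
The gap is proved nonzero for generic amplitudes, but its size at the working amplitude is a perturbative estimate.
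Result 3 establishes a scaling law, and its constants are too loose to predict $T_2^*$ in a given sample.
Finite pulse lengths, incomplete NV polarization and cross terms involving $\Pi$ have not been analyzed.
Result 4 does not restrict entangled probes.

\section{Conclusions and outlooks}
In $^{15}$N diamond at zero bias, a drive that is odd in time removes the P1 dephasing rate exactly in the independent-defect model.
A tone of about 3 G at 6 MHz also cancels the leading transverse electric shift, and varying its amplitude measures the two terms separately.
A DQ pulse cycle eliminates the remaining rate linear in nitrogen concentration, with the largest response available to any dipolar-immune protocol.

The simplest test is a zero-field DQ Ramsey measurement as a function of $B_1$.
Since Result 2 holds for every odd waveform with a nonzero gap, harmonics can be added to enlarge the gap without losing the protection.
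The same argument applies to other defects of integer total spin, including the $^{31}$P donors in $n$-type diamond.

\appendix

\section{Details of the transverse shift}\label{app:A}
Put $2a=\pm A$ and remove the tone with the periodic transformation $\exp[-i\sigma_z\zeta(1-\cos\omega t)/2]$.
The single-center Hamiltonian becomes
\begin{equation}
a\sigma_z+\Pi\left(e^{-i\phi}e^{i\zeta(1-\cos\omega t)}\sigma_++\text{H.c.}\right).
\end{equation}
The $k$th harmonic of the coupling has modulus $\Pi|J_k(\zeta)|$.
None is resonant, because $2a+k\omega$ is an odd multiple of $A$.
The quasienergy splitting is even in $\Pi$, and second-order perturbation theory gives
\begin{equation}
2a+2\Pi^2\sum_k\frac{J_k(\zeta)^2}{2a+k\omega}
=\pm\left[A+\frac{\Pi^2}{A}\sum_k\frac{J_k(\zeta)^2}{k+1/2}\right].
\end{equation}
Use the addition theorem $\sum_kJ_k(\zeta)^2e^{2iky}=J_0(2\zeta\sin y)$, in which $J_0$ denotes the Bessel function, together with $\int_0^\pi e^{i(2k+1)y}dy=i/(k+1/2)$.
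Then
\begin{equation}
\sum_k\frac{J_k(\zeta)^2}{k+1/2}=\int_0^\pi J_0(2\zeta\sin y)\sin y\,dy=\frac{\sin2\zeta}{\zeta},
\end{equation}
which proves Eq.~(\ref{eq:elec}).

\section{Details of the independent-defect bath}\label{app:B}
\subsection{Equal spectra}
Let $H_\pm(t)$ be the Hamiltonian of one P1 center, including the term $\pm\vec h\cdot\vec S$, and write $U_\pm=U_\pm(T,0)$.
Time reversal $\Theta$ reverses every spin.
It preserves the hyperfine term and changes the sign of every Zeeman term.
Since $\vec B$ is odd, $\Theta H_\pm(t)\Theta^{-1}=H_\mp(-t)$.
The Schr\"odinger equation and periodicity then give
\begin{equation}
\Theta U_\pm\Theta^{-1}=U_\mp(-T,0)=U_\mp^{-1}.
\label{eq:theta}
\end{equation}
If $U_+\psi=\lambda\psi$, then $U_-^{-1}\Theta\psi=\lambda^*\Theta\psi$, so $U_-\Theta\psi=\lambda\Theta\psi$.
Hence $U_+$ and $U_-$ have the same spectrum.

The center multiplies the DQ coherence by $\ell_N=\frac14\tr(U_-^{-N}U_+^N)$.
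Conjugating inside the trace with $\Theta$ shows that $\ell_N^*=\ell_N$.

If $\Delta>0$, each eigenvalue is analytic near $\vec h=0$, and equality of the spectra makes it even in $\vec h$.
Its first derivative therefore vanishes.
For each eigenvector $\ket\alpha$ of $U$, this means
\begin{equation}
\braket{\alpha|\int_0^TU(t)^\dagger\vec S\,U(t)\,dt|\alpha}=0 .
\label{eq:nomoment}
\end{equation}
For half-integer total spin, $\Theta^2=-1$ and $\Theta\psi\perp\psi$.
Equation~(\ref{eq:theta}) at $\vec h=0$ then forces $\Delta=0$.

\subsection{Proof of Result 2}
Write $h=|\vec h|$ and $\|X\|_2^2=\frac14\tr X^\dagger X$, and suppose $h<\Delta$.
Duhamel's formula gives $\|U_\pm-U\|\le hT/2$.
As the coupling is switched on, each eigenvalue stays within $hT/2$ of its unperturbed value, because these four discs are disjoint.
The common eigenvalues $\lambda'_\alpha$ of $U_\pm$ are thus separated by at least $(\Delta-h)T$.

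Let $p_{\alpha\beta}=|\braket{\alpha_-|\beta_+}|^2$ be the overlaps of the two eigenbases.
For every $N$,
\begin{equation}
2(1-\ell_N)=\|U_+^N-U_-^N\|_2^2=\frac14\sum_{\alpha\ne\beta}p_{\alpha\beta}\left|(\lambda'_\alpha)^N-(\lambda'_\beta)^N\right|^2 .
\end{equation}
The diagonal terms are absent because the spectra are equal.
The case $N=1$, with $\|U_+-U_-\|_2\le hT$, gives $\frac14\sum_{\alpha\ne\beta}p_{\alpha\beta}\le h^2/(\Delta-h)^2$.
For general $N$ each squared difference is at most 4, so
\begin{equation}
0\le1-\ell_N\le\frac{2h^2}{(\Delta-h)^2}.
\end{equation}
For $h\ge\Delta/2$ we use $1-\ell_N\le2$ instead.

The Poisson average of a product is $L_{\rm P1}=\exp[-n_{\rm P1}\int\overline{(1-\ell_N)}\,d^3r]$, where the bar averages over P1 axes.
The integrand is nonnegative, so extending the integral to all space gives an upper bound.
Since $h=J_0\sqrt{1+3\cos^2\theta}/r^3$, the mean number of centers with coupling in $dh$ is $c\,\nu_{\rm P1}\,dh/h^2$.
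Therefore
\begin{equation}
-\ln L_{\rm P1}\le c\,\nu_{\rm P1}\left[\int_0^{\Delta/2}\frac{2\,dh}{(\Delta-h)^2}+\int_{\Delta/2}^\infty\frac{2\,dh}{h^2}\right]=\frac{6c\,\nu_{\rm P1}}{\Delta}.
\end{equation}

\subsection{Rates in the budget}
A species that contributes the factor $\cos[w(\hat r)J_0t/r^3]$ per defect gives an exponential with rate $\frac\pi2\langle|w|\rangle\nu$.
This follows from $\int_0^\infty(1-\cos ut)\,du/u^2=\pi t/2$.

Let $g(\kappa)$ be the angular mean of $|\hat n\cdot\hat p-3(\hat n\cdot\hat r)(\hat p\cdot\hat r)|$ for $\hat n\cdot\hat p=\kappa$, and put $\bar g=[g(1)+3g(1/3)]/4$.
In its principal axes the quadratic form is $\frac32(y^2-x^2)+\frac\kappa2(3z^2-1)$, so $g$ is even and convex.
From $g(0)=2/\pi$ and $g(1)=4/(3\sqrt3)$ we obtain $0.66<\bar g<0.71$.

Another NV center contributes $\cos(2Jt)$.
An undriven P1 center with axis $\hat p$ contributes $[1+\cos(\vec h\cdot\hat p\,t)]/2$ when $h$ is small compared with its hyperfine splittings.
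A $^{13}$C nucleus, on which the tone has a negligible effect, contributes $\cos(\gamma_{\rm C}ht/\gamma)$.
Thus
\begin{equation}
\Gamma_{\rm NV}=\pi\bar g\,\nu_{\rm NV},\qquad
\Gamma_{\rm P1}=\frac\pi4\bar g\,\nu_{\rm P1},\qquad
\Gamma_{\rm C}=\frac\pi2\,c\,\frac{\gamma_{\rm C}}\gamma\,\nu_{\rm C},
\end{equation}
which gives Eq.~(\ref{eq:rates}).

\section{Details of the P1 gap}\label{app:C}
The principal hyperfine values of a $^{15}$N P1 center have magnitudes 159.73 and 113.84 MHz \cite{Cox}.
Their common sign does not affect the size of the gap, and we omit the small nuclear Zeeman term.
Along the P1 axis, the zero-field eigenstates are the doublet $\ket{d_\pm}=(\ket{\uparrow\uparrow}\pm\ket{\downarrow\downarrow})/\sqrt2$ and the states $\ket{s_\pm}=(\ket{\downarrow\uparrow}\pm\ket{\uparrow\downarrow})/\sqrt2$.
The latter are separated from the doublet by $E_+=2\pi\times22.95$ MHz and $E_-=2\pi\times136.78$ MHz.

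The numbers $12E_+/\omega\approx45.4$, $12E_-/\omega\approx270.6$ and their difference $225.2$ are not integers.
At $B_1=0$, the doublet is therefore the only degeneracy of $U$ and of $U^{12}$.

The tone adds $\gamma B_1\sin\omega t\,(S_z+\sqrt2S_x)/\sqrt3$, with
\begin{equation}
S_x\ket{d_\pm}=\tfrac12\ket{s_\pm},\qquad S_z\ket{d_\pm}=\tfrac12\ket{d_\mp}.
\end{equation}
The first-order Floquet shift vanishes because the tone has zero mean.
At second order, $\ket{d_+}$ and $\ket{d_-}$ have no intermediate state in common, and the two $S_z$ sidebands cancel.
The doublet splits by
\begin{equation}
\frac{(\gamma B_1)^2}{12}\left[\frac{E_+}{E_+^2-\omega^2}-\frac{E_-}{E_-^2-\omega^2}\right]+o(B_1^2).
\label{eq:split}
\end{equation}
The bracket is nonzero, so $U$ and $U^{12}$ have simple spectra for small $B_1\ne0$.
The discriminants of their characteristic polynomials are entire functions of $B_1$ that do not vanish identically.
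Their zeros are therefore isolated.

At the working amplitude, $\gamma B_1=2\pi\times8.25$ MHz, and the leading term of Eq.~(\ref{eq:split}) is $2\pi\times0.22$ MHz.
To this order it is the smallest quasienergy spacing.

\section{Details of the many-body estimate}\label{app:D}
We work in the interaction picture of the hyperfine terms, the tone and the pulses.
For NV observables it coincides with the original frame after each cycle.
For any two defects put $u_{jk}=J_0/r_{jk}^3$.
Their coupling obeys $\|H_{jk}(t)\|\le2u_{jk}$.
Below, $C$ denotes absolute constants, and we use $12T\le2/\Delta_c$.

\subsection{Terms with bounded time integrals}
For two NV centers the cycle average of the coupling is isotropic, so
\begin{equation}
H_{ik}(t)=\tfrac13J_{ik}\,\vec\sigma^i\cdot\vec\sigma^k+\dot F_{ik}(t),\qquad\|F_{ik}(t)\|\le Cu_{ik}/\Delta_c .
\label{eq:F}
\end{equation}
In the same way, the signal term of NV center $i$ is $\bar H_i+\dot F_i(t)$ with $\|F_i\|\le C\gamma|b|/\Delta_c$.

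For an NV center $i$ and a P1 center $k$, set $F_{ik}(t)=\int_0^tH_{ik}$.
The $m$th tone period contributes $\sigma^{(m)}\otimes U^{-m}WU^m$.
Here $\sigma^{(m)}$ is a Pauli matrix with period 12 in $m$, and $W=\int_0^TU(t)^\dagger\vec h\cdot\vec S\,U(t)\,dt$.
By Eq.~(\ref{eq:nomoment}), $W$ has no diagonal elements in the eigenbasis of $U$.
For fixed $m$ modulo 12, each off-diagonal element is multiplied by a geometric sum with ratio $(\lambda_\alpha^*\lambda_\beta)^{12}$.
This sum has modulus at most $2/(12T\Delta_c)$, and an incomplete period adds at most $Tu_{ik}$.
Hence $H_{ik}=\dot F_{ik}$, with the bound in Eq.~(\ref{eq:F}) holding for all $t$.

\subsection{An almost conserved magnetization}
Fix a cutoff $\Lambda\le\Delta_c$.
Call a defect \emph{good} if all its couplings $u_{jk}$ are at most $\Lambda$, and \emph{bad} otherwise.
Let $s_j=\sum_ku_{jk}\,\mathbf 1[u_{jk}\le\Lambda]$, and define
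\begin{equation}
G(t)=\sum_{i\ \text{good NV}}e^{-i\bar H_it}\,(\hat a\cdot\vec\sigma^i)\,e^{i\bar H_it}.
\end{equation}
Ideal evolution conserves $\langle G\rangle$.
Since $\hat a$ is arbitrary, it suffices to bound the change of $\langle G\rangle$ and to add 2 for each bad NV center.

The explicit time dependence of $G$ cancels the terms $\bar H_i$.
The isotropic coupling of two good NV centers commutes with $G$, as does every term that involves no good NV center.
Only two kinds of terms contribute to $d\langle G\rangle/dt$.

The first kind couples a good NV center $i$ to a bad defect $k$.
It changes $\langle G\rangle$ by at most $Ctu_{ik}$.

The second kind is $i\langle[\dot F,G]\rangle$, where $F$ acts on one or two good defects.
The operator $Q=[F,G]$ acts on the same defects, and
\begin{equation}
\langle[\dot F,G]\rangle=\frac{d\langle Q\rangle}{dt}-\langle[F,\dot G]\rangle-i\langle[H(t),Q]\rangle ,
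\end{equation}
where $H(t)$ is the full interaction-picture Hamiltonian.
The time integral is therefore at most
\begin{equation}
C\sup_t\|F\|\left[1+t\left(\gamma|b|+s_i+s_k\right)\right],
\end{equation}
with $s_k$ omitted for a one-center term.
These are operator-norm bounds, so they hold in every state.

\subsection{Average over positions}
We use the Mecke formula \cite{Last}: an expected sum over tuples of Poisson points equals an integral over their positions, with the other points forming an independent copy of the process.
Around any point, the mean number of defects with coupling in $du$ is at most $\nu\,du/u^2$, and $u\ge J_0/d^3$.
It follows that
\begin{equation}
\Pr(\text{bad})\le\frac\nu\Lambda,\qquad
\mathbb Es_i\le\nu{\cal L},\qquad
\mathbb E\!\!\sum_{k:\,u_{ik}\le\Lambda}\!\!u_{ik}(s_i+s_k)\le2\nu\Lambda+2\nu^2{\cal L}^2 .
\end{equation}
In a good--bad pair, $u_{ik}\le\Lambda$, so $k$ is bad because of a third defect.
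The mean sum of such couplings per NV center is thus at most $(\nu{\cal L})(\nu/\Lambda)$.

With $\gamma|b|\le\nu$, the mean error per NV center is at most
\begin{equation}
C\left[\frac\nu\Lambda+\frac{\nu{\cal L}}{\Delta_c}
+t\left(\frac{\nu^2{\cal L}}\Lambda+\frac{\nu\Lambda}{\Delta_c}+\frac{\nu^2{\cal L}^2}{\Delta_c}\right)\right].
\end{equation}
The choice $\Lambda=\sqrt{\nu\Delta_c}$ is allowed because $\epsilon\le1$, and it gives Eq.~(\ref{eq:many}).

\section{Details of the bound on the response}\label{app:E}
Let $z$ be the direction of the signal field.
Let $V(t)$ be the isometry that maps a qubit basis to the states $\ket{0_L}$ and $\ket{1_L}$, evolved under the control.
Expand the projected spin-1 operators as
\begin{equation}
V^\dagger S_aV=r_a+\sum_{k=1}^3R_{ak}\sigma_k,\qquad a=x,y,z .
\end{equation}
With a bar for the time average, the response is $\mu=2|\overline{R_{z3}}|$.
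Define
\begin{equation}
\rho^2=R_{z1}^2+R_{z2}^2+R_{z3}^2+R_{x3}^2+R_{y3}^2,\qquad
\beta^2=\sum_{a=x,y}\ \sum_{k=1,2}R_{ak}^2 .
\end{equation}

\subsection{The immunity condition}
For a pair separated along $z$, the dipolar Hamiltonian is proportional to $\sum_at_aS_a\otimes S_a$ with $(t_x,t_y,t_z)=(-\frac12,-\frac12,1)$.
Among three distinct Ramsey states, at most one pair is orthogonal.
If all three are eigenvectors of the averaged Hamiltonian, they therefore share one eigenvalue.
They span the symmetric two-qubit subspace, so the averaged Hamiltonian is constant on that subspace.

The mean of the energies of $\ket{00}$ and $\ket{11}$ is $\sum_at_a\overline{(r_a^2+R_{a3}^2)}$.
The energy of $(\ket{01}+\ket{10})/\sqrt2$ is $\sum_at_a\overline{(r_a^2+R_{a1}^2+R_{a2}^2-R_{a3}^2)}$.
Equating them gives
\begin{equation}
3\,\overline{R_{z3}^2}=\overline{\rho^2}-\tfrac12\overline{\beta^2}.
\label{eq:immune}
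\end{equation}

\subsection{A spin-1 inequality}
We show that $\rho\le1$ for every isometry $V$.
Let $P$ be the matrix that agrees with $R$ on row $z$ and column 3 and is zero elsewhere.
It has rank at most two, and $\sum_{a,k}P_{ak}R_{ak}=\sum_{a,k}P_{ak}^2=\rho^2$.
Its singular value decomposition is $P=c_1\hat e_1\hat f_1^{\,T}+c_2\hat e_2\hat f_2^{\,T}$ with $c_1^2+c_2^2=\rho^2$.
Hence $\rho^2=\braket{\Phi|X|\Phi}$, where
\begin{equation}
X=\sum_{m=1,2}c_m(\hat f_m\cdot\vec\sigma)^T\otimes(\hat e_m\cdot\vec S),\qquad
\ket\Phi=\frac1{\sqrt2}\sum_{q=0,1}\ket q\otimes V\ket q .
\end{equation}
The operator $X$ acts trivially on any nuclear spins.

Let $\ket o$ be the spin-1 state with zero projection along $\hat e_1\times\hat e_2$.
The two operators $\hat e_m\cdot\vec S$ have matrix elements only between $\ket o$ and its orthogonal complement, and they map $\ket o$ to orthonormal vectors.
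Each $(\hat f_m\cdot\vec\sigma)^T$ is unitary.
So $X$ is block off-diagonal, and its block is $\sqrt{c_1^2+c_2^2}$ times an isometry.
Thus $\rho^2\le\|X\|=\rho$, which gives $\rho\le1$.

Equation~(\ref{eq:immune}) and the Cauchy--Schwarz inequality now give
\begin{equation}
\mu^2=4\left(\overline{R_{z3}}\right)^2\le4\,\overline{R_{z3}^2}\le\frac43 ,
\end{equation}
which proves Result 4.

\end{document}
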